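\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\co}{co}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}
\title{Social Anonymity and Competitive Equilibrium:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Sun, Wu and Yannelis showed that social anonymity is necessary and sufficient for all large economies with a given structure of social types to have competitive equilibria. We give a short, self-contained proof of their theorem. Necessity follows from one sum-of-squares identity, which replaces their rectangle lemma and their reduction to the unit square. Sufficiency follows from a fixed point and an extreme point, with no conditional Fatou lemma and no limit of allocations. The proof covers any fixed number of goods from two upward. It also covers their extension to incomplete preferences, indivisible goods and production.
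\end{abstract}

\section{Introduction}\label{sec-intro}

In the market of \citet{au66}, preferences need not be convex. Traders who are indifferent between several bundles can be divided among them in whatever proportions clear the market. If traders also care about what various social groups consume, the division must be carried out inside all these groups at once, and there may be no room to do so.

How much room is needed? \citet{HSWY}, henceforth HSWY, give an exact answer. In their model, preferences depend on the conditional expectation of the allocation given social type. They prove that all such economies have equilibria precisely when each non-null coalition has a subcoalition that cannot be singled out by type. They call this property social anonymity.

Both halves of their proof are demanding. For necessity, they identify a subeconomy with the unit square by a measure isomorphism and reduce the commodities to two composite goods. They then bound the solutions of the discontinuous hyperbolic equation $H_{vw}=-\operatorname{sgn}H$. This ``rectangle bound'' takes several pages: an oscillating solution is built piece by piece, estimated, and shown to be unique. For sufficiency, they import four results from \citet{HS2018}. Three concern the convexity, compactness and upper hemicontinuity of conditional expectations of correspondences. The fourth is a conditional Fatou lemma, used to extract a limiting allocation.

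We prove both theorems of HSWY, under their hypotheses, without these ingredients. The main new step is in the necessity proof. Let $G_1,G_2,\ldots$ list an algebra of groups that generates the social information, and let $h$ be the individual excess demand for good~1. We let an agent's taste for that good decrease with the index
\[
s(i)=\sum_k 2^{-k}\,1_{G_k}(i)\int_{G_k}h\,d\lambda .
\]
Optimization and market clearing give $\int hs\,d\lambda\le0$. But
\[
\int hs\,d\lambda=\sum_k2^{-k}\Bigl(\int_{G_k}h\,d\lambda\Bigr)^2 ,
\]
so the market for good~1 clears within every group. When agents specialize, the buyers of good~1 are then a representative sample of the traders, and such a sample cannot be singled out by type. This argument runs on the given agent space, with any number $l\ge2$ of goods, and does not require finding the equilibrium price.

For sufficiency, we take a fixed point of convexified demand on a truncated price simplex. Anonymity is used only once, in an extreme-point argument that removes the convex hull. For a small enough truncation the resulting allocation is already an equilibrium, so no limiting allocation is needed.

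\paragraph{Related literature.}
The model and both theorems belong to HSWY, whose proof is the only earlier one we know. Social anonymity is the nowhere equivalence condition of \citet{HSS2017}. We keep several of HSWY's devices and prove them again where they are used. These are strictly convex utilities with endowments concentrated on one coalition, the use of tightness to exclude zero prices, and, in the generalized model, the relaxed demand, a nonbinding truncation of production and the use of income dispersion.

Taking a fixed point in the weak topology of $L_1$ and then purifying it is the method of \citet{Sch73}. Related existence results for markets with externalities are in \citet{CT05} and \citet{Ba08}. Truncating the price simplex is classical. The statement of our Lemma~\ref{lem-pure} is known; see \citet{DE76}, \citet[Theorem~5]{HS2018} and \citet{AS22}. The last paper obtains it from the criterion of \citet{Kn75} for Lyapunov vector measures. We give a direct proof by adapting the argument of \citet{Li66} for Lyapunov's theorem.

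That congestion in a rich family of groups can rule out pure equilibria goes back to an example of \citet{Sch73}; see \citet{NZ06} for nonexistence in markets. Our sum of squares is a form of the monotonicity argument that gives uniqueness in mean field games \citep{LL07}. What we add is an externality for which this argument works on any agent space and eliminates the unknown price.

\medskip
Section~\ref{sec-example} shows the idea in an example, on which nothing later depends. Sections~\ref{sec-model} and~\ref{sec-general} state the two theorems, and Section~\ref{sec-conclusion} comments on the method. The Appendix contains the complete proofs.

\section{An illustrative example}\label{sec-example}

Agents are the points of the Lebesgue unit interval. Each owns one unit of each of two goods and has a social type $\alpha(i)\in[0,1]$. Given an allocation $f$, put $h=f^1-1$ and
\[
s(i)=\int_0^1\min\{\alpha(i),\alpha(i')\}\,h(i')\,di',
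\qquad
u_i(x)=\exp(-s(i))\,(x^1)^2+(x^2)^2 .
\]

\paragraph{Case I: Types identify agents.} Take $\alpha(i)=i$.

\begin{fact}
There is no equilibrium in Case I.
\end{fact}

In an equilibrium both prices would be positive, and strict convexity would make almost everyone buy a single good. Put $\tau=2\log(p^2/p^1)$. Buyers of good~1 have $h>0$ and $s\le\tau$. Buyers of good~2 have $h<0$ and $s\ge\tau$. Market clearing gives $\int h=0$, and $\min\{i,i'\}=\int_0^1 1_{\{t<i\}}1_{\{t<i'\}}\,dt$. Hence
\[
0\ge\int_0^1h\,(s-\tau)\,di=\int_0^1\Bigl(\int_t^1h(i)\,di\Bigr)^2dt .
\]
This forces $h=0$ almost everywhere, although $h\ne0$ for both kinds of buyer.

\paragraph{Case II: Types identify communities.} Divide $[0,1]$ into finitely many intervals, and let $\alpha$ be constant on each.

\begin{fact}
There is an equilibrium in Case II.
\end{fact}

Give $(2,0)$ to the left half of each interval and $(0,2)$ to the right half. Then markets clear, $s=0$, and both bundles are optimal at equal prices.

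\section{Large exchange economies}\label{sec-model}

\subsection{Setup}\label{subsec-setup}

Fix a complete atomless probability space $(I,\cI,\lambda)$ of agents and a measurable social type function $\alpha$ from $I$ to a Polish space. The $\sigma$-algebra $\cG=\sigma(\alpha)$ is countably generated. Throughout, $G_1,G_2,\ldots$ lists a countable algebra that generates $\cG$, with repetitions allowed.

We write $\|x\|=\sum_j|x^j|$ for vectors and $\|f\|_1=\int\|f\|\,d\lambda$ for functions. The $j$th unit vector is $\delta_j$, and $\mathbf 1=\sum_j\delta_j$. The notation $x\gg0$ means that all coordinates are positive. A function $u$ is \emph{strictly monotone} if $u(x)>u(z)$ whenever $x\ge z$ and $x\ne z$.

The space of externalities is $\Gamma=L_1((I,\cG,\lambda);\R^l_+)$, with the weak topology. An \emph{$l$-good large exchange economy} consists of endowments and utilities with the following properties.

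\begin{enumerate}
\item[(E1)] The endowment $e:I\to\R^l_+$ is integrable, and $\bar e=\int e\,d\lambda\gg0$.
\item[(E2)] The utility $u_i(x,\gamma)$ is jointly continuous in $(x,\gamma)\in\R^l_+\times\Gamma$, measurable in $i$, and strictly monotone in $x$.
\item[(E3)] (Uniform tightness.) Given a norm-bounded sequence $(\gamma_n)$ in $\Gamma$ and $\epsilon>0$, some compact set $K$ of continuous, strictly monotone functions satisfies $\lambda\{i:u_i(\cdot,\gamma_n)\in K\}\ge1-\epsilon$ for all $n$. The topology is that of uniform convergence on compact subsets of $\R^l_+$.
\end{enumerate}

The demand $Q(i,p,\gamma)$ is the set of maximizers of $u_i(\cdot,\gamma)$ on the budget set $\{x\in\R^l_+:p\cdot x\le p\cdot e(i)\}$.

\begin{defn}
An \emph{equilibrium} consists of an integrable $f:I\to\R^l_+$ and a nonzero $p\ge0$ such that $\int f\,d\lambda=\bar e$ and $f(i)\in Q(i,p,\E(f\mid\alpha))$ for almost all $i$.
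\end{defn}

\subsection{Equilibrium existence}

\begin{defn}\label{def-anon}
The function $\alpha$ satisfies \emph{social anonymity} if each $D\in\cI$ with $\lambda(D)>0$ has a subset $B\in\cI$ such that $\lambda\bigl(B\triangle(D\cap G)\bigr)>0$ for all $G\in\cG$.
\end{defn}

\begin{thm}[HSWY, Theorem 1]\label{thm-1}
For each fixed $l\ge2$, these two properties of $(I,\cI,\lambda)$ and $\alpha$ are equivalent:
\begin{enumerate}
\item[i.] social anonymity holds;
\item[ii.] all $l$-good large exchange economies have an equilibrium.
\end{enumerate}
\end{thm}

\begin{rmk}
Our proof that (ii) implies (i) is direct. For each non-null coalition $D$ we write down one economy. In any equilibrium of that economy, the buyers of good~1 form the set $B$ required by Definition~\ref{def-anon}.
\end{rmk}

\section{Generalized large economies}\label{sec-general}

There are now $l\ge1$ divisible and $m\ge0$ indivisible goods. Put $d=l+m$ and $X=\R^l_+\times\mathbb Z^m_+$, and give $\Gamma=L_1((I,\cG,\lambda);\R^d_+)$ the weak topology.

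Let $\wp$ be the set of irreflexive, transitive relations $\succ$ on $X$ with open graph. It carries the metrizable topology of closed convergence of the sets $\{(x,z):x\not\succ z\}$; see \citet{hi74}. Let $\wp_+$ consist of those relations in $\wp$ that are strictly monotone and \emph{compensable}. The latter means that for each $x\in X$, some $c\in\R^l_+$ has $(c,0)\succ x$. A \emph{generalized large economy} is specified as follows.

\begin{enumerate}
\item[(G1)] Endowments $e:I\to X$ and profit shares $\theta:I\to\R_+$ are integrable, with $\int\theta\,d\lambda=1$. Again $\bar e=\int e\,d\lambda$.
\item[(G2)] The technology $Y\subseteq\R^d$ is a closed convex set with $Y\cap(-Y)=\{0\}$ and $Y-\R^d_+\subseteq Y$. Some $y\in Y$ has $\bar e+y\gg0$. Write $\pi(p)=\sup_{y\in Y}p\cdot y$.
\item[(G3)] Preferences $\succ_i(\gamma)$ lie in $\wp_+$. For each $i$, the set $\{(x,z,\gamma):x\succ_i(\gamma)z\}$ is open. For each $\gamma$, the map $i\mapsto{\succ_i(\gamma)}$ is measurable, and $\{(i,x,z):x\succ_i(\gamma)z\}$ is product measurable.
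\item[(G4)] Given a norm-bounded sequence $(\gamma_n)$ in $\Gamma$ and $\epsilon>0$, some compact $K\subseteq\wp_+$ satisfies $\lambda\{i:{\succ_i(\gamma_n)}\in K\}\ge1-\epsilon$ for all $n$.
\item[(G5)] If $m\ge1$, income $p\cdot e+\theta\pi(p)$ has an atomless distribution whenever $p\ge0$, $\pi(p)<\infty$, and some divisible good has a positive price.
\end{enumerate}

\begin{defn}
An \emph{equilibrium} consists of an integrable $f:I\to X$, a nonzero $p\ge0$ and a plan $y\in Y$ such that $p\cdot y=\pi(p)$, $\int f\,d\lambda=\bar e+y$, and, for almost all $i$, the bundle $f(i)$ is a maximal element of $\{x\in X:p\cdot x\le p\cdot e(i)+\theta(i)\pi(p)\}$ for $\succ_i(\E(f\mid\alpha))$.
\end{defn}

\begin{thm}[HSWY, Theorem 2]\label{thm-2}
These two properties of $(I,\cI,\lambda)$ and $\alpha$ are equivalent:
\begin{enumerate}
\item[i.] social anonymity holds;
\item[ii.] all generalized large economies have an equilibrium.
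\end{enumerate}
\end{thm}

\section{Concluding remarks}\label{sec-conclusion}

Each direction of the characterization comes down to an elementary fact. For sufficiency, anonymity supplies $d+1$ disjoint coalitions that share social types, and any $d+1$ vectors of $d$ goods are linearly dependent. Consumption can therefore be shifted among these coalitions without changing the externality. For necessity, a sum of squares is nonpositive only if every term vanishes. Here it matters that the influence of one agent on another is given by a symmetric, positive semidefinite kernel. The comparisons in HSWY's example run in one direction, toward agents of lower location and education, and are analyzed through a differential equation. Their rectangle bound remains the tool for that example, but the theorems do not need it.

\appendix
\section{Appendix}

A \emph{selection} of a correspondence is a measurable function that lies in it almost everywhere. Besides basic measure theory and convexity in $\R^d$, we use three textbook facts. For the first two see \citet{AB06}, and for the third see \citet[Theorems III.22 and III.23]{CV77}.

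\begin{enumerate}
\item[(F1)] A nonempty compact convex subset of a Hausdorff locally convex space has an extreme point (Krein--Milman). A correspondence from such a set to itself, with closed graph and nonempty convex values, has a fixed point (Fan--Glicksberg).
\item[(F2)] For integrable $b\ge0$, the set $L_b$ of selections of $i\mapsto[0,b(i)]^d$ is weakly compact in $L_1((I,\cI,\lambda);\R^d)$ (Dunford--Pettis).
\item[(F3)] Let $(\Omega,\mathcal F,\mu)$ be a probability space and $H\in\mathcal F\otimes\cB(\R^k)$. The projection of $H$ to $\Omega$ is measurable for the completion of $\mathcal F$. Some $\mathcal F$-measurable $h$ satisfies $(\omega,h(\omega))\in H$ for almost all $\omega$ in this projection.
\end{enumerate}

Note also that $f\mapsto\E(f\mid\alpha)$ is bounded and linear on $L_1$, hence continuous for the weak topologies.

\subsection{Proof of Theorem~\ref{thm-1}}\label{app-1}

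We begin with two lemmas that serve both theorems. The proof of necessity, which comes last, is independent of them.

Let $b\ge0$ be integrable. Let $C$ be a correspondence on $I$ with measurable graph and nonempty compact values $C(i)\subseteq[0,b(i)]^d$. Its support function $\sigma(a,C(i))=\max_{x\in C(i)}a\cdot x$ is measurable in $i$, by (F3). The convex hull $\co C(i)$ is the set of $x$ with $a\cdot x\le\sigma(a,C(i))$ for all $a\in\mathbb Q^d$. So $\co C$ has a measurable graph, and $g\in L_b$ is a selection of $\co C$ if and only if
\begin{equation}\label{eq-support}
\int_Aa\cdot g\,d\lambda\le\int_A\sigma(a,C(i))\,d\lambda(i)
\qquad\text{for all }A\in\cI,\ a\in\mathbb Q^d .
\end{equation}

\begin{lma}[Purification]\label{lem-pure}
Assume social anonymity, and let $C$ be as above. For each selection $g$ of $\co C$ there is a selection $f$ of $C$ with $\E(f\mid\alpha)=\E(g\mid\alpha)$.
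\end{lma}

\begin{proof}
Let $S$ be the set of selections of $\co C$ with conditional expectation $\E(g\mid\alpha)$. It is nonempty and convex, and it is weakly compact by \eqref{eq-support} and (F2). Let $f$ be an extreme point of $S$. Suppose that $A=\{i:f(i)\notin C(i)\}$ is non-null.

A point of $\co C(i)\setminus C(i)$ is not extreme in $\co C(i)$. So (F3) gives a measurable $v:I\to\R^d$, zero off $A$, such that $v(i)\ne0$ and $f(i)\pm v(i)\in\co C(i)$ for almost all $i\in A$. Its coordinates are bounded by $b$ in absolute value, so $v$ is integrable.

\step{Step 1. Disjoint coalitions that share types.}
For $B\in\cI$, put $[B]=\{\E(1_B\mid\alpha)>0\}$. Up to null sets, this is the smallest set in $\cG$ containing $B$. We claim that for each $k\ge0$ there are disjoint measurable $A_0,\ldots,A_k\subseteq A$ such that $G=[A_0]\cap\cdots\cap[A_k]$ is non-null.

For $k=0$ take $A_0=A$. Given $A_0,\ldots,A_k$, the set $D=A_k\cap G$ has measure $\int_G\E(1_{A_k}\mid\alpha)\,d\lambda>0$. Take $B\subseteq D$ as in Definition~\ref{def-anon}. Then $[B]\cap[D\setminus B]$ is non-null, since otherwise $B=D\cap[B]$ up to a null set. This intersection lies in $G$ up to a null set, because $B\subseteq G\in\cG$. Replacing $A_k$ by the two sets $B$ and $D\setminus B$ completes the induction.

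\step{Step 2. A perturbation that preserves the externality.}
Take $k=d$ in Step~1. At each point, the $d+1$ vectors $\E(1_{A_r}v\mid\alpha)\in\R^d$ are linearly dependent. By (F3) applied to $\cG$, there are $\cG$-measurable real functions $c_0,\ldots,c_d$ with
\[
\sum_r|c_r|=1,\qquad\sum_rc_r\,\E(1_{A_r}v\mid\alpha)=0\qquad\text{a.e.}
\]
Put $\phi=\sum_rc_r1_{A_r}$. Then $|\phi|\le1$ and $\E(\phi v\mid\alpha)=0$, so $f\pm\phi v\in S$. Moreover, $\E(|\phi|\mid\alpha)=\sum_r|c_r|\,\E(1_{A_r}\mid\alpha)$ is positive on $G$. Thus $\phi$ is nonzero on a non-null subset of $A$, and so is $\phi v$. This contradicts the extremality of $f$.
\end{proof}

\begin{lma}[Fixed point]\label{lem-fix}
Assume social anonymity. Let $P\subseteq\R^d$ be nonempty, compact and convex, let $W:P\to\R$ be continuous and convex, and let $b\ge0$ be integrable. Let $C$ be a correspondence on $I\times P\times\Gamma$ with nonempty values $C(i,p,\gamma)\subseteq[0,b(i)]^d$, where $\Gamma=L_1((I,\cG,\lambda);\R^d_+)$. Suppose that each $C(\cdot,p,\gamma)$ has a measurable graph and each $C(i,\cdot,\cdot)$ has a closed graph. Then there are $p\in P$ and $f\in L_b$ such that
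\begin{enumerate}
\item[(a)] $f(i)\in C(i,p,\E(f\mid\alpha))$ for almost all $i$;
\item[(b)] $p$ maximizes $q\mapsto q\cdot\int f\,d\lambda-W(q)$ on $P$.
\end{enumerate}
\end{lma}

\begin{proof}
Give $L_b$ the weak topology. For $(p,g)\in P\times L_b$, let $\Psi(p,g)$ be the set of $(p',g')\in P\times L_b$ such that $p'$ maximizes $q\cdot\int g\,d\lambda-W(q)$ on $P$ and $g'$ is a selection of $\co C(\cdot,p,\E(g\mid\alpha))$. This set is convex, and it is nonempty by (F3).

We check that $\Psi$ has a closed graph. The condition on $p'$ is closed by continuity. For the condition on $g'$, consider $\Gamma_b=\{\E(g\mid\alpha):g\in L_b\}$. This set is compact. It is metrizable, because the countably many continuous maps $\gamma\mapsto\int_{G_k}\gamma\,d\lambda$ separate its points. The function $\sigma(a,C(i,p,\gamma))$ is bounded in absolute value by $\|a\|b(i)$. It is upper semicontinuous in $(p,\gamma)$, since $C(i,\cdot,\cdot)$ has a closed graph and values in a fixed compact set. By Fatou's lemma, its integral over any $A\in\cI$ is upper semicontinuous on $P\times\Gamma_b$. Hence each of the inequalities \eqref{eq-support} for $g'$ defines a closed set of triples $(p,g,g')$.

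By (F1), $\Psi$ has a fixed point $(p,g)$. Lemma~\ref{lem-pure} gives a selection $f$ of $C(\cdot,p,\E(g\mid\alpha))$ with $\E(f\mid\alpha)=\E(g\mid\alpha)$. In particular $\int f\,d\lambda=\int g\,d\lambda$, so (a) and (b) hold.
\end{proof}

Below, $\Delta$ is the unit simplex in $\R^d$, and $\Delta_n=\{p\in\Delta:p\ge\mathbf 1/n\}$ for $n>d$. Each $\Delta_n$ contains $\mathbf 1/d$. In Theorem~\ref{thm-1}, $d=l$.

\begin{proof}[Proof of sufficiency]
Assume social anonymity, and fix an economy.

\step{Step 1. Truncated prices.}
For $p\in\Delta_n$, demand is nonempty and lies in $[0,n\|e(i)\|]^l$. Its graph in $i$ is measurable, since $u_i(x,\gamma)$ is jointly measurable in $(i,x)$ and optimality need only be tested against rational bundles. Its graph in $(p,\gamma)$ is closed by continuity of $u_i$: if $z$ is affordable at $p$ and $0<t<1$, then $tz$ is affordable at all nearby prices.

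Apply Lemma~\ref{lem-fix} with $C=Q$, $P=\Delta_n$ and $W(q)=q\cdot\bar e$. Call the result $(p_n,f_n)$, and put $\gamma_n=\E(f_n\mid\alpha)$ and $z_n=\int f_n\,d\lambda-\bar e$. By strict monotonicity, agents spend all their income. Thus
\begin{equation}\label{eq-walras}
q\cdot z_n\le p_n\cdot z_n=0\qquad\text{for all }q\in\Delta_n .
\end{equation}
Suppose that, for some $n$, every coordinate of $p_n$ exceeds $1/n$. Then the linear function $q\mapsto q\cdot z_n$ has a local maximum, equal to zero, at a relative interior point of $\Delta$. So it vanishes on $\Delta$. Hence $z_n=0$, and $(f_n,p_n)$ is an equilibrium.

\step{Step 2. Some truncation does not bind.}
If there is no such $n$, then along a subsequence $p_n\to p\in\Delta$ with $p^j=0$ for some $j$. The set $A=\{i:p\cdot e(i)>0\}$ is non-null because $\bar e\gg0$. Taking $q=\mathbf 1/l$ in \eqref{eq-walras} gives $\|\gamma_n\|_1=\|f_n\|_1\le\|e\|_1$. By Markov's inequality and (E3), there are $R<\infty$ and a compact set $K$ of strictly monotone utilities such that each of the sets
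\[
\{i\in A:\ f_n(i)\in Q(i,p_n,\gamma_n),\ \|f_n(i)\|\le R,\ u_i(\cdot,\gamma_n)\in K\}
\]
has measure at least $\lambda(A)/2$. Some agent $i$ therefore lies in infinitely many of them. Along a subsequence of those indices, $f_n(i)\to x$ and $u_i(\cdot,\gamma_n)\to\bar u\in K$, with $p\cdot x\le p\cdot e(i)$.

Since $\bar u(x+\delta_j)>\bar u(x)$, there is $t\in(0,1)$ such that $x'=tx+\delta_j$ satisfies
\[
\bar u(x')>\bar u(x),\qquad p\cdot x'=t\,p\cdot x<p\cdot e(i).
\]
Far along the subsequence, $x'$ is affordable at $p_n$ and $u_i(x',\gamma_n)>u_i(f_n(i),\gamma_n)$. This contradicts $f_n(i)\in Q(i,p_n,\gamma_n)$.
\end{proof}

\begin{proof}[Proof of necessity]
Assume (ii), and let $D\in\cI$ be non-null.

\step{Step 1. The economy.}
Set $e=1_D\mathbf 1$ and $u_i(x,\gamma)=U_{s_i(\gamma)}(x)$, where
\[
U_s(x)=\exp(-s)\,(x^1)^2+\sum_{j=2}^l(x^j)^2,
\qquad
s_i(\gamma)=\sum_{k\ge1}2^{-k}\,1_{G_k}(i)\int_{G_k}(\gamma^1-1_D)\,d\lambda .
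\]
Condition (E1) is clear. The index $s_i(\gamma)$ is measurable in $i$. As a function of $\gamma$ it is a bounded linear functional plus a constant, so it is weakly continuous. This gives (E2). Finally, $|s_i(\gamma)|\le\|\gamma\|_1+1$, and $\{U_s:|s|\le M\}$ is compact for every $M$. This gives (E3).

\step{Step 2. The buyers of good 1 are a representative sample of $D$.}
Let $(f,p)$ be an equilibrium with $p\in\Delta$. Strict monotonicity gives $p\gg0$, and so $0<p^1<1$ because $l\ge2$. We ignore null sets of agents. Agents outside $D$ consume nothing. Agents in $D$ have income one and, as $U_s$ is strictly convex, spend it on a single good. Put
\[
B=\{i\in D:f^1(i)>0\},\qquad h=f^1-1_D=\frac{1_B}{p^1}-1_D .
\]
Since $G_k\in\cG$, the equilibrium index of agent $i$ is
\[
s(i):=s_i(\E(f\mid\alpha))=\sum_k2^{-k}\,1_{G_k}(i)\int_{G_k}h\,d\lambda .
\]
Define $\tau$ by $\exp(-\tau)\,(p^1)^{-2}=\max_{j\ge2}(p^j)^{-2}$. Optimality gives $s\le\tau$ on $B$, where $h>0$, and $s\ge\tau$ on $D\setminus B$, where $h<0$. Elsewhere $h=0$. Market clearing gives $\int h\,d\lambda=0$. Therefore
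\[
0\ \ge\ \int h\,(s-\tau)\,d\lambda\ =\ \int hs\,d\lambda\ =\ \sum_k2^{-k}\Bigl(\int_{G_k}h\,d\lambda\Bigr)^2 .
\]
So $\int_Gh\,d\lambda=0$ for all $G$ in a generating algebra, and hence for all $G\in\cG$. That is, $\lambda(B\cap G)=p^1\lambda(D\cap G)$ for all $G\in\cG$. Applying this to $G$ and to its complement yields
\[
\lambda\bigl(B\triangle(D\cap G)\bigr)=p^1\lambda(D\setminus G)+(1-p^1)\lambda(D\cap G)>0 .
\]
This is social anonymity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-2}}

The argument is the same, except that $W$ now includes profits and demand is relaxed so that its graph is closed.

\begin{proof}
(i)$\Rightarrow$(ii): Assume social anonymity, and fix a generalized economy.

\step{Step 1. Incomes.}
The set $\bar Y=\{y\in Y:y\ge-\bar e-\mathbf 1\}$ is closed and convex and contains $0$. If it were unbounded, it would contain a ray $\R_+c$ with $c\ne0$, and necessarily $c\ge0$. Free disposal would then give $c\in Y\cap(-Y)$, contrary to (G2). So $\bar Y$ is compact. For $p\in\Delta$, put
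\[
\bar\pi(p)=\max_{y\in\bar Y}p\cdot y,\qquad
w_i(p)=p\cdot e(i)+\theta(i)\bar\pi(p),\qquad
W(p)=p\cdot\bar e+\bar\pi(p).
\]
These functions of $p$ are continuous, convex and nonnegative. Also $\int w_i(p)\,d\lambda(i)=W(p)$, which is positive by (G2). We record two observations.

\medskip
\noindent(A) \emph{Let $p\in\Delta$ and $x\in\R^d_+$. Suppose that $q\cdot x\le W(q)$ for all $q\in\Delta$, with equality at $q=p$. Then $y=x-\bar e$ lies in $Y$, and $p\cdot y=\bar\pi(p)=\pi(p)$.}

If $y\notin Y$, separation gives $q\ne0$ with $q\cdot y>\pi(q)$. Free disposal forces $q\ge0$, so we may take $q\in\Delta$. This contradicts $q\cdot y\le\bar\pi(q)\le\pi(q)$. Now let $y'\in Y$. Since $y\ge-\bar e$, the plan $y+t(y'-y)$ lies in $\bar Y$ for small $t>0$. As $p\cdot y=\bar\pi(p)$, it follows that $p\cdot y'\le p\cdot y$.

\medskip
\noindent(B) \emph{Let $p\in\Delta$ give some divisible good a positive price, and suppose $\bar\pi(p)=\pi(p)$. For almost all $i$ with $w_i(p)>0$, each bundle in $X$ costing at most $w_i(p)$ is a limit of bundles in $X$ costing less than $w_i(p)$.}

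Purely indivisible bundles have only countably many costs. Almost every agent with positive income has an income different from all of them. This follows from (G5) if $m\ge1$ and is trivial if $m=0$. For such an agent, a bundle costing exactly $w_i(p)$ involves positive spending on a divisible good, and that spending can be lowered slightly.

\step{Step 2. Truncated prices.}
For $p\in\Delta_n$, let $\widetilde Q(i,p,\gamma)$ be the set of $x\in X$ with $p\cdot x\le w_i(p)$ for which no $z\in X$ has both $z\succ_i(\gamma)x$ and $p\cdot z<w_i(p)$.

This set contains every maximal element of the compact budget set. Such an element exists: otherwise finitely many open sets $\{x:z\succ_i(\gamma)x\}$, with $z$ affordable, would cover the budget set and produce a preference cycle. The graph of $\widetilde Q$ in $(p,\gamma)$ is closed, because the two conditions on $z$ are open. Its graph in $i$ is measurable, because only $z\in X\cap\mathbb Q^d$ need be tested. Its values lie in $[0,b(i)]^d$ for $b=n(\|e\|+\theta\max_\Delta\bar\pi)$. Each of its bundles costs exactly $w_i(p)$, since otherwise a little of good~1 could be added.

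Lemma~\ref{lem-fix} now gives $p_n\in\Delta_n$ and $f_n$ such that $f_n(i)\in\widetilde Q(i,p_n,\gamma_n)$ almost everywhere, where $\gamma_n=\E(f_n\mid\alpha)$. With $x_n=\int f_n\,d\lambda$, it also gives
\begin{equation}\label{eq-walras2}
q\cdot x_n-W(q)\le p_n\cdot x_n-W(p_n)=0\qquad\text{for all }q\in\Delta_n .
\end{equation}
The choice $q=\mathbf 1/d$ bounds $\|x_n\|=\|f_n\|_1=\|\gamma_n\|_1$. Pass to a subsequence with $(p_n,x_n)\to(p,x)$. The sets $\Delta_n$ increase to a dense subset of $\Delta$, so (A) applies to $(p,x)$. Hence $\bar\pi(p)=\pi(p)$.

\step{Step 3. No price tends to zero.}
Suppose that $p^j=0$. Let $A=\{i:w_i(p)>0\}$, with the exceptional null set of (B) removed if some divisible good has a positive price. This set is non-null because $W(p)>0$. As in Step~2 of the sufficiency proof in Appendix~\ref{app-1}, Markov's inequality and (G4) give an agent $i\in A$ and a subsequence along which
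\[
f_n(i)\in\widetilde Q(i,p_n,\gamma_n),\qquad f_n(i)\to a\in X,\qquad {\succ_i(\gamma_n)}\to{\succ}\in\wp_+ .
\]
Here $p\cdot a\le w_i(p)$. There is a bundle $z\succ a$ with $p\cdot z<w_i(p)$. If all divisible goods are free, compensability provides it. Otherwise apply (B) to the bundle $a+\delta_j\succ a$ and use the openness of $\succ$.

Far along the subsequence, $p_n\cdot z<w_i(p_n)$. Also $z\succ_i(\gamma_n)f_n(i)$ eventually, since otherwise closed convergence would give $z\not\succ a$. This contradicts the definition of $\widetilde Q$. So $p\gg0$.

\step{Step 4. Equilibrium.}
By Step~3, we can fix $n$ such that every coordinate of $p_n$ exceeds $1/n$. By \eqref{eq-walras2}, the concave function $q\mapsto q\cdot x_n-W(q)$ has a local, hence global, maximum on $\Delta$ at $p_n$, with value zero. By (A), the market-clearing plan $y=x_n-\bar e$ lies in $Y$ and maximizes profit at $p_n$, and $w_i(p_n)$ is the true income of agent $i$.

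An agent with zero income can afford only the zero bundle. For almost every other agent, (B) and openness would turn an affordable improvement on $f_n(i)$ into one costing less than $w_i(p_n)$, which the definition of $\widetilde Q$ excludes. So $(f_n,p_n,y)$ is an equilibrium.

\medskip
(ii)$\Rightarrow$(i): Given a non-null $D$, take the economy from the necessity proof in Appendix~\ref{app-1}, with $l=2$, $m=0$, $\theta=1$ and $Y=-\R^2_+$. Let $\succ_s$ be the relation represented by $U_s$. It lies in $\wp_+$.

The map $s\mapsto{\succ_s}$ is continuous. To see this, let $s_n\to s$ and write $F_s=\{(x,z):U_s(x)\le U_s(z)\}$. Every subsequential limit of points of $F_{s_n}$ lies in $F_s$. Conversely, if $(x,z)\in F_s$ and $t>0$, then $(x,z+t\mathbf 1)\in F_{s_n}$ for large $n$.

Conditions (G3) and (G4) now follow from the measurability, continuity and bound already noted for $s_i(\gamma)$. Conditions (G1), (G2) and (G5) are immediate. In an equilibrium, strict monotonicity gives $p\gg0$, so profit maximization gives $y=0$. Then $(f,p)$ is an equilibrium of the exchange economy, and Step~2 of that necessity proof provides the set $B$.
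\end{proof}

\end{document}
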